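\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\YM}{\mathcal{YM}^{\varepsilon,H}}
\newcommand{\Teps}{\mathcal T^{\varepsilon,b}}
\newcommand{\Reps}{\mathcal R^{\varepsilon,b}}
\newcommand{\uloc}{\mathrm{ul}}
\newcommand{\con}{\mathbin{\lrcorner}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Yang-Mills flow as a regular perturbation of the heat flow]
{The adiabatic Yang-Mills flow as a regular perturbation of the heat flow}
\author{Claude}
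\date{Autonomous unpublished manuscript}
\subjclass[2020]{58E05, 58E15, 53C22, 53C07}
\keywords{adiabatic limit, flat connection, heat flow, Morse homology,
Yang-Mills flow.}

\begin{abstract}
A theorem of Janner identifies, below a given energy level, the heat flow
homology of the loop space of the moduli space of flat connections over a
surface $\Sigma$ with the Morse homology of the Yang-Mills $L^2$-flow on
$\Sigma\times S^1$, when $\Sigma$ is small. We give a short proof. With the
rescaled curvature as an additional unknown, the two flows become a single
system whose nonlinear part does not contain the small parameter. A
contraction on a fixed ball and two energy identities then match the critical
points and the flow lines.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and background}

Since the work of Atiyah and Bott (cf.\ \cite{AB}), flat connections over a
closed oriented Riemannian surface $(\Sigma,g_\Sigma)$ have been studied as a
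finite dimensional reduction of the space $\mathcal A(P)$ of all connections.
Let $P\to\Sigma$ be the non trivial $\mathrm{SO}(3)$-bundle. The identity
component $\mathcal G_0(P)$ of the gauge group acts freely on the set
$\mathcal A_0(P)$ of flat connections, and the quotient $\cM=\cM^g(P)$ is a
closed manifold (cf.\ \cite{DS1}). Its tangent space at $[A]$ consists of the
$d_A$-harmonic $1$-forms and carries the $L^2$-metric.

\medskip\noindent{\bf Critical connections.}
Write a connection over $Y:=\Sigma\times S^1$, $S^1=\R/\mathbb Z$, as
$A+\Psi\,dt$. The metric $\eps^2g_\Sigma\oplus dt^2$ leads to the functional
\[
\YM(A+\Psi\,dt)=\frac12\int_0^1\Big(\frac1{\eps^2}\|F_A\|^2_{L^2(\Sigma)}
+\|\partial_tA-d_A\Psi\|^2_{L^2(\Sigma)}\Big)dt-W(A),
\]
where $W$ is the perturbation described in Section \ref{s:pert}. It is
invariant under the group $\mathcal G_0(P\times S^1)$ of loops in
$\mathcal G_0(P)$. A loop $x$ in $\cM$ determines a gauge class of connections
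with $F_A=0$ and $d_A^*(\partial_tA-d_A\Psi)=0$, and on this class $\YM$ takes
the value
\[
E^H(x)=\frac12\int_0^1|\dot x|^2\,dt-W(x).
\]
So the sublevel set $\mathcal L^b\cM=\{E^H\le b\}$ is included in the quotient
of $\mathcal A^{\eps,b}(P\times S^1)=\{\YM\le b\}$. We denote by
$\mathrm{Crit}^b_{E^H}$ and $\mathrm{Crit}^b_{\YM}$ the sets of gauge classes
of critical points in these sublevel sets, and we put
\[
\dist([A],[A']):=\inf_{g\in\mathcal G_0(P)}\|g^*A-A'\|_{L^2(\Sigma)}.
\]
Throughout, \emph{$E^H$ is Morse-Smale and $b$ is a regular value of $E^H$}.
The first result goes back to Hong and Janner (cf.\ \cite{Ho,J1}).

\begin{theorem}\label{t:crit}
For all small $\eps>0$ there is a bijection
$\Teps:\mathrm{Crit}^b_{E^H}\to\mathrm{Crit}^b_{\YM}$. The connection
$\Teps(x)$ is nondegenerate modulo gauge, has the Morse index of $x$, and lies
at distance $O(\eps^2)$ from $x$, uniformly in $t$.
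\end{theorem}

\noindent{\bf Bijection between the flows.}
Let $\widehat\cM^0$ and $\widehat\cM^\eps$ denote the spaces of nonconstant
negative $L^2$-gradient flow lines of $E^H$ and of $\YM$ with given limits,
modulo gauge and time shift (Section \ref{s:morse}).

\begin{theorem}\label{t:flow}
For all small $\eps>0$ and all $x_\pm\in\mathrm{Crit}^b_{E^H}$ with
$\ind x_--\ind x_+=1$ there is a bijection
\[
\Reps:\widehat\cM^0(x_-,x_+)\to
\widehat\cM^\eps\big(\Teps(x_-),\Teps(x_+)\big).
\]
After a time shift, corresponding flow lines lie at distance $O(\eps^2)$,
uniformly on $\R\times S^1$. If $\ind x_-\le\ind x_+$, both spaces are empty.
\end{theorem}

\noindent{\bf Isomorphism between the homologies.}
Our aim is the main theorem of \cite{J2} (Theorem 1.4 there). As in that
paper, the map induced by the inclusion is the one which sends a critical loop
to the critical connection next to it, that is, $\Teps$.

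\begin{theorem}\label{t:main}
Let $E^H$ be Morse-Smale and let $b$ be a regular value of $E^H$. There is an
$\eps_0>0$ such that, for $0<\eps<\eps_0$, the Morse homology of $\YM$ below
the level $b$ is well defined and the inclusion induces an isomorphism
\[
HM_*\big(\mathcal L^b\cM^g(P),\mathbb Z_2\big)\cong
HM_*\big(\mathcal A^{\eps,b}(P\times S^1)/\mathcal G_0(P\times S^1),
\mathbb Z_2\big).
\]
\end{theorem}

The proof in \cite{J2} adapts the adiabatic limit method of Dostoglou and
Salamon (cf.\ \cite{DS2}) and of Salamon and Weber (cf.\ \cite{SW}), and it
takes Theorem \ref{t:crit} from \cite{J1}. Its Newton iteration gives
uniqueness in a ball of radius $\delta\eps$. To place an arbitrary flow line
in that ball it needs $L^p$-multiplier estimates, a corrected approximate
solution, a blow-up analysis, exponential decay uniformly in $\eps$, and a
gauge fixing theorem on the four-manifold. We keep the division into existence
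and compactness, and avoid all of these steps by three changes.

\begin{enumerate}
\item We treat $\omega=\eps^{-2}F_A$ as an unknown. The heat flow is then the
case $\eps=0$ of a system in which $\eps$ enters only through the factor
$\eps^2$. The quadratic estimates do not involve $\eps$, and uniqueness holds
in a ball of \emph{fixed} radius. Compactness without a rate is therefore
enough.
\item We use norms which are uniformly local in the flow time. A heat flow
line is then an approximate solution as it stands, and critical points are the
special case of constant flow lines.
\item We fix the gauge on each copy of $\Sigma$ separately.
\end{enumerate}

Each device has a history. The first is the mixed form of the penalty method
for incompressible fluids (cf.\ \cite{Te}), and at $\eps=0$ the form $\omega$
already occurs in \cite{J2}. Uniformly local Sobolev spaces are taken from
\cite{Ka}, and the continuation of connecting orbits as bounded solutions is
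classical in dynamics (cf.\ \cite{Pa}). Coulomb gauges on $\Sigma$ serve as an
intermediate step in \cite{DS2,J2}. The identity \eqref{e:bochner} and a
version of the formula for $y'$ in Section \ref{s:apriori} appear in
\cite[Sections 11--13]{J2}. Adiabatic limits in which a Lagrange multiplier
has its own evolution equation are studied in \cite{SX,FW}.

No result of \cite{J1,J2} is used below. Besides standard linear theory we
need Weber's results on the heat flow in a closed manifold, which define the
left hand side of Theorem \ref{t:main}, and Uhlenbeck compactness and the
slice theorem on $\Sigma$. We do not reprove the $L^p$-estimates relative to
the auxiliary approximate solution in \cite[Theorem 1.3]{J2}; Theorem
\ref{t:flow} is the corresponding statement about moduli spaces.

\medskip\noindent{\bf Outline.}
Sections \ref{s:pert}--\ref{s:norms} fix the setting. The linear and quadratic
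estimates of Sections \ref{s:lin} and \ref{s:quad} give the maps $\Teps$ and
$\Reps$ in Section \ref{s:maps}. The a priori estimates of Section
\ref{s:apriori} give compactness in Section \ref{s:gauge} and surjectivity in
Section \ref{s:surj}. The three theorems are deduced in Section \ref{s:main}.

\section{Perturbation}\label{s:pert}

All forms take values in $\mathfrak g_P$, and their degree refers to $\Sigma$.
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the
product of $L^2(Y)$, and $H^m$ for $H^m(Y)$. Constants $c$ do not depend on
$\eps$.

The perturbation $W$ is a $\mathcal G_0(P\times S^1)$-invariant function of
the loop $A$, with $L^2$-gradient $G(A)$. The invariance gives $d_A^*G(A)=0$.
For some $\delta_0>0$ let $\mathcal U$ be the set of loops with
$\sup_t\|F_{A(t)}\|_{L^2(\Sigma)}<\delta_0$. We assume the following.
\begin{itemize}
\item[(P1)] $|W(A)|+\|G(A)\|\le c$ for all $A$.
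\item[(P2)] On $\mathcal U$ we have $\|dG(A)\alpha\|\le c\|\alpha\|$. For each
$m\ge2$, $G$ extends to a smooth map from the $H^m$-loops in $\mathcal U$ to
$H^m$, and it is bounded, with each derivative, on bounded sets.
\item[(P3)] The restriction of $W$ to loops in $\cM$ satisfies the axioms
(V0)--(V3) of \cite{W1}.
\end{itemize}
In \cite[Section 3]{J2}, $W$ is the sum of a Hamiltonian term and an abstract
perturbation, and $G$ is written $*X_t$. The conditions there bound all
derivatives of $G$ but leave the norms on $\Sigma$ unspecified; (P1)--(P3)
make them explicit. The two $L^2$-bounds are used in \cite[Sections 7 and
11]{J2}. The rest of (P2) is the usual smoothness in Sobolev spaces, familiar
from holonomy perturbations (cf.\ \cite[Section 3]{Kr}).

\section{Geodesic flow and Yang-Mills flow}\label{s:flows}

For a connection $A+\Psi\,dt+\Phi\,ds$ over $Y\times\R$ we put
$\nabla_t=\partial_t+[\Psi,\cdot]$, $\nabla_s=\partial_s+[\Phi,\cdot]$ and
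\[
B=\partial_tA-d_A\Psi,\qquad S=\partial_sA-d_A\Phi,\qquad
C=\partial_s\Psi-\nabla_t\Phi .
\]
Let $\alpha\con$ be the pointwise adjoint of $[\alpha\wedge\cdot\,]$, so that
$d^*_{A+\alpha}=d_A^*+\alpha\con$. For $1$-forms,
$\alpha\con\beta=-\beta\con\alpha$. We shall use the identities
\begin{equation}\label{e:comm}
\begin{gathered}
{}[\nabla_t,d_A]=[B\wedge\cdot\,],\qquad[\nabla_t,d_A^*]=B\con,\qquad
[\nabla_s,\nabla_t]=[C,\cdot\,],\\
\nabla_tF_A=d_AB,\qquad\nabla_sF_A=d_AS,\qquad\nabla_sB=\nabla_tS-d_AC .
\end{gathered}
\end{equation}
For $\eps\ge0$ consider the following system for $\Xi=(A,\Psi,\Phi,\omega)$,
where $\omega$ is a $2$-form:
\begin{equation}\label{e:flow}
S+d_A^*\omega-\nabla_tB-G(A)=0,\qquad F_A=\eps^2\omega,\qquad
d_A^*B=\eps^2C .
\end{equation}
Since $d_A^*d_A^*\omega$, $B\con B$ and $d_A^*G$ vanish, the divergence of the
first equation is
\begin{equation}\label{e:div}
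d_A^*S=\eps^2\nabla_tC .
\end{equation}

For $\eps>0$, \eqref{e:flow} is the negative gradient flow of $\YM$ in the
metric $\|\alpha\|^2+\eps^2\|\psi\|^2$, which is the Yang-Mills flow of
\cite{J2}. The Hessian of $\YM$ is
\begin{equation}\label{e:hess}
\begin{split}
q(\alpha,\psi)={}&\eps^{-2}\|d_A\alpha\|^2+\|\nabla_t\alpha-d_A\psi\|^2\\
&+\langle\omega,[\alpha\wedge\alpha]\rangle-2\langle B,[\alpha,\psi]\rangle
-\langle dG(A)\alpha,\alpha\rangle,
\end{split}
\end{equation}
and an integration by parts gives
\begin{equation}\label{e:cross}
\|\nabla_t\alpha-d_A\psi\|^2=\|\nabla_t\alpha\|^2+\|d_A\psi\|^2
+2\langle d_A^*\alpha,\nabla_t\psi\rangle-2\langle B,[\alpha,\psi]\rangle .
\end{equation}

For $\eps=0$ the connections $A$ are flat, and $B$ and $S$ are the harmonic
forms which represent the derivatives of $u=[A]:\R\times S^1\to\cM$. The
Levi-Civita derivative on $\cM$ is the harmonic part of $\nabla_t$. Hence the
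harmonic part of the first equation in \eqref{e:flow} is the heat equation
\begin{equation}\label{e:heat}
\partial_su-\nabla_t\partial_tu-\operatorname{grad}W(u)=0 .
\end{equation}
Conversely, a solution $u$ of \eqref{e:heat} has a lift $A$, because
$\mathcal G_0(P)$ is connected. The conditions $d_A^*B=d_A^*S=0$ determine
$\Psi$ and $\Phi$, and the coexact part of the first equation determines
$\omega$. This gives a solution of \eqref{e:flow} with $\eps=0$.

\section{Morse homologies}\label{s:morse}

Let $\mathcal D_u$ be the linearization of \eqref{e:heat}. The functional
$E^H$ is Morse-Smale if its critical points are nondegenerate and
$\mathcal D_u$ is onto for every solution $u$ which connects two of them. We
need this only below the level $b$. The set $\mathrm{Crit}^b_{E^H}$ is then
finite, and Weber proved the following (cf.\ \cite{W1,W2}; the statements are
collected in Section 1 of the preprint version of \cite{W1}).
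\begin{itemize}
\item[(W1)] A continuous solution of \eqref{e:heat} with $\partial_su$,
$\partial_tu$, $\nabla_t\partial_tu\in L^p_{\mathrm{loc}}$ for some $p>2$ is
smooth.
\item[(W2)] A smooth solution on $\R\times S^1$ with $E^H\le b$ converges to
critical loops $x_\pm$ as $s\to\pm\infty$, exponentially with all derivatives.
\item[(W3)] For such $u$ and every $p>1$, the operator $\mathcal D_u$ from the
parabolic Sobolev space to $L^p$ is Fredholm of index $\ind x_--\ind x_+$.
Its kernel and cokernel do not depend on $p$.
\item[(W4)] For index difference one the set $\widehat\cM^0(x_-,x_+)$ is
finite, and counting its elements modulo $2$ defines a boundary operator on
the $\mathbb Z_2$-vector space generated by $\mathrm{Crit}^b_{E^H}$.
\end{itemize}
The homology of this complex is $HM_*(\mathcal L^b\cM,\mathbb Z_2)$. A
nonconstant flow line lowers the index, since $\partial_su\in\ker\mathcal D_u$.

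A Yang-Mills flow line from $\theta_-$ to $\theta_+$ is a smooth solution of
\eqref{e:flow} whose translates in $s$ converge in $C^\infty_{\mathrm{loc}}$,
in a suitable gauge, to the critical connections $\theta_\pm$. The space
$\widehat\cM^\eps(\theta_-,\theta_+)$ is the quotient of the nonconstant ones
by time shift and by smooth maps $\R\times S^1\to\mathcal G_0(P)$. (For fixed
$\eps$, the usual regularity and decay at nondegenerate limits identify it
with the Sobolev version in \cite[Section 6]{J2}.) The Yang-Mills complex is
generated by $\mathrm{Crit}^b_{\YM}$ and is graded by the Morse index. Its
differential counts, modulo $2$, the elements of $\widehat\cM^\eps$ for index
difference one. That these counts are finite and that the differential has
square zero is part of Theorem \ref{t:main}.

\section{Norms}\label{s:norms}

In Sections \ref{s:norms}--\ref{s:maps}, $u$ is either a constant flow line at
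a point of $\mathrm{Crit}^b_{E^H}$ or a flow line of index difference one
between two such points. Up to time shift there are finitely many, and we fix
one from each class. By (W2) we can lift $u$ to a solution
$\Xi^0=(A^0,\Psi^0,0,\omega^0)$ of \eqref{e:flow} with $\eps=0$ which
converges at both ends with all derivatives. For constant $u$ we choose the
lift independent of $s$. Otherwise we choose the origin so that $S^0(0)\ne0$.

In these sections $d$, $d^*$, $\Delta$ and $\nabla_t$ refer to $\Xi^0$, and
$L:=\partial_s-\nabla_t^2$. The Laplacian $\Delta$ of $\Sigma$ is invertible
on $0$-forms and $2$-forms. We denote by $\pi$, $\pi_e$, $\pi_c$ the
projections onto harmonic, exact and coexact $1$-forms. Put
\[
\cH^j:=L^2(\R,H^j),\qquad
\cW^j:=\cH^j\cap H^1(\R,H^{j-2})\subset C_b(\R,H^{j-1})\quad(j\ge2).
\]
The projections and the operators $d\Delta^{-1}$, $d^*\Delta^{-1}$ and
$\Delta^{-1}d^*$ depend smoothly on $(s,t)$ with bounded derivatives. So they
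are bounded on these spaces, and their commutators with $L$ are bounded from
$\cH^{j+1}$ to $\cH^j$. The same is true of $[L,d]$ and $[L,d^*]$, by
\eqref{e:comm}.

We look for solutions of \eqref{e:flow} of the form
\begin{equation}\label{e:ansatz}
\begin{gathered}
A=A^0+\alpha,\quad\Psi=\Psi^0+\psi,\quad\Phi=\nabla_t\psi+\chi,\quad
\omega=\omega^0+\mu,\\
d^*\alpha=0,\qquad\ell(\alpha):=\langle\alpha(0),S^0(0)\rangle=0 .
\end{gathered}
\end{equation}
The condition on $\ell$ fixes the time shift; it is empty for constant $u$.
Let $X$ be the space of all $\xi=(\alpha,\psi,\chi,\mu)$ with $d^*\alpha=0$
and $\ell(\alpha)=0$, and $Z$ the space of all $f=(f_1,\dots,f_4)$, for which
the following norms are finite:
\begin{align*}
\|\xi\|_X&:=\|\alpha\|_{\cW^3}+\|d\psi\|_{\cW^2}+\|d\chi\|_{\cH^1}
+\|d^*\mu\|_{\cH^1},\\
\|f\|_Z&:=\|f_1\|_{\cH^1}+\|f_2\|_{\cW^3}+\|f_3\|_{\cW^2}+\|df_4\|_{\cH^0}.
\end{align*}
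As $\psi=\Delta^{-1}d^*d\psi$, these norms also control $\psi$ in $\cW^2$ and,
in the same way, $\chi$ and $\mu$ in $\cH^1$. The \emph{uniformly local}
spaces $X_\uloc$ and $Z_\uloc$ are obtained by replacing $\R$ with
$[\sigma,\sigma+1]$ and taking the supremum over $\sigma$. We also need the
weaker quantity
\[
|\xi|:=\sup_s\big(\|\alpha\|_{H^{7/4}}+\|\psi\|_{H^{3/4}}
+\|d\psi\|_{H^{3/4}}\big)\le c\|\xi\|_\uloc .
\]
None of these norms depends on $\eps$.

Now insert \eqref{e:ansatz} into \eqref{e:flow}. We have
\begin{gather*}
B=B^0+\nabla_t\alpha-d\psi-[\alpha,\psi],\qquad
S=S^0+\partial_s\alpha-d\Phi-[\alpha,\Phi],\\
C=C^0+L\psi-\nabla_t\chi+[\Phi,\psi],
\end{gather*}
and $d^*\alpha=0$ gives $d^*\nabla_t\alpha=\alpha\con B^0$ and
$d^*[\alpha,\psi]=\alpha\con d\psi$. With
$V\alpha:=\alpha\con\omega^0-dG(A^0)\alpha$, the system becomes
\begin{equation}\label{e:lin}
\begin{aligned}
L\alpha+V\alpha+2[B^0,\psi]-d\chi+d^*\mu&=f_1,\\
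d\alpha-\eps^2\mu&=f_2,\\
\eps^2(L\psi-\nabla_t\chi)+\Delta\psi-2\alpha\con B^0&=f_3+\eps^2f_4,
\end{aligned}
\end{equation}
where
\begin{equation}\label{e:rhs}
f=\eps^2f^0+N(\xi),\qquad f^0:=(0,\omega^0,-C^0,0)\in Z_\uloc,
\end{equation}
and
\begin{align*}
N_1(\xi)&=[\alpha,\chi]-\alpha\con\mu
-\big[2\nabla_t\alpha-d\psi-[\alpha,\psi],\psi\big]+G_2(\alpha),\\
N_2(\xi)&=-\tfrac12[\alpha\wedge\alpha],\\
N_3(\xi)&=\alpha\con\big(\nabla_t\alpha-2d\psi-[\alpha,\psi]\big),\\
N_4(\xi)&=-[\chi+\nabla_t\psi,\psi].
\end{align*}
Here $G_2(\alpha):=G(A^0+\alpha)-G(A^0)-dG(A^0)\alpha$. The map $N$ does not
contain $\eps$.

\section{Linear estimates}\label{s:lin}

\begin{theorem}\label{t:lin}
For small $\eps>0$ and every $f\in Z_\uloc$ the system \eqref{e:lin} has
exactly one solution $\xi=:\Gamma^\eps f$ in $X_\uloc$, and
$\|\Gamma^\eps f\|_\uloc\le c\|f\|_\uloc$.
\end{theorem}

We shall see that \eqref{e:lin} is triangular up to an error $O(\eps)$. The
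next two lemmas invert the diagonal entries. Put
\[
J\alpha:=2\Delta^{-1}(\alpha\con B^0),\qquad
\Lambda\alpha:=L\alpha+V\alpha+2[B^0,J\alpha].
\]

\begin{lemma}\label{l:slow}
On harmonic forms $\pi\Lambda=\mathcal D_u$. For every harmonic $e\in\cH^1$
there is exactly one harmonic $\eta\in\cW^3$ with $\pi\Lambda\eta=e$ and
$\ell(\eta)=0$, and $\|\eta\|_{\cW^3}\le c\|e\|_{\cH^1}$.
\end{lemma}

\begin{proof}
If $F_A=0$ and $d_A^*B=0$, the harmonic part of the first expression in
\eqref{e:flow} is the left hand side of \eqref{e:heat}. A variation $\eta$ of
$u$ lifts to a variation preserving these two constraints with $\alpha=\eta$,
and then $\psi=J\eta$ by the last line of \eqref{e:lin} for $\eps=0$. The
whole expression vanishes at $\Xi^0$, so the variation of the projection does
not contribute. Thus $\mathcal D_u\eta=\pi\Lambda\eta$.

By (W3), $\mathcal D_u:\cW^2\to\cH^0$ is onto and its kernel is spanned by
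$S^0$. Since $\ell(S^0)>0$ unless $S^0=0$, it is an isomorphism on
$\ker\ell$. Finally, $\pi\Lambda\eta-L\eta$ is bounded in $\cH^1$ by
$\|\eta\|_{\cH^2}$. The regularity theory of the heat operator in $(s,t)$
therefore gives the estimate, all norms on $\Sigma$ being equivalent on
harmonic forms.
\end{proof}

On forms of all degrees let $\square:=\Delta+\pi$, where $\pi=0$ in degrees
$0$ and $2$. This operator is elliptic on $\Sigma$, is uniformly positive, and
commutes with $d+d^*$. Put
\[
\|v\|_{j,\eps}:=\|v\|_{\cW^{j+2}}+\eps^{-1}\|v\|_{\cH^{j+1}}
+\eps^{-2}\|\square v\|_{\cH^j}.
\]

\begin{lemma}\label{l:fast}
Let $j\in\{0,1\}$, $\Pi\in\{\pi_e,\pi_c\}$, and let $\eps$ be small. For every
$e=\Pi e\in\cH^j$ there is exactly one $v=\Pi v\in\cW^{j+2}$ with
$(\Pi L+\eps^{-2}\Delta)v=e$, and $\|v\|_{j,\eps}\le c\|e\|_{\cH^j}$.
\end{lemma}

\begin{proof}
The operator $\mathcal P:=L+\eps^{-2}\square$ is $\partial_s$ plus a uniformly
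positive self-adjoint elliptic operator on $Y$. For fixed $\eps$ it is
therefore an isomorphism $\cW^{j+2}\to\cH^j$. We expand the square and
integrate by parts, with all norms and products taken in $\cH^0$:
\[
\|\mathcal Pv\|^2=\|\partial_sv\|^2+\|\nabla_t^2v\|^2
+\eps^{-4}\|\square v\|^2
+2\eps^{-2}\langle\square\nabla_tv,\nabla_tv\rangle+r,
\]
\[
r=-2\langle[C^0,v],\nabla_tv\rangle
-\eps^{-2}\langle[\partial_s,\square]v,v\rangle
+2\eps^{-2}\langle[\nabla_t,\square]v,\nabla_tv\rangle .
\]
The first four terms dominate a fixed multiple of $\|v\|_{0,\eps}^2$, and
\[
|r|\le c\eps^{-2}\|\square v\|\big(\|v\|+\|\nabla_tv\|\big)
\le c\eps\|v\|^2_{0,\eps}.
\]
Hence $\|v\|_{0,\eps}\le c\|\mathcal Pv\|_{\cH^0}$. We apply this also to
$\nabla_tv$ and $(d+d^*)v$. The commutators
$[\mathcal P,\nabla_t]v=[C^0,v]-\eps^{-2}[\nabla_t,\square]v$ and
$[\mathcal P,d+d^*]v=[L,d+d^*]v$ are bounded in $\cH^0$ by $c\|v\|_{0,\eps}$.
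So $\|v\|_{1,\eps}\le c\|\mathcal Pv\|_{\cH^1}$.

On $1$-forms we now replace $L$ by $\pi L\pi+\pi_eL\pi_e+\pi_cL\pi_c$. This
changes $\mathcal Pv$ in $\cH^j$ by at most
$c\|v\|_{\cH^{j+1}}\le c\eps\|v\|_{j,\eps}$. The new operator is thus still
uniformly invertible, and it preserves the Hodge decomposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lin}]
{\bf Step 1.} \emph{The theorem holds with $X,Z$ in place of
$X_\uloc,Z_\uloc$.}

Subtract from $\xi$ the element $(\alpha_1,\psi_1,0,0)$, where
$\alpha_1=d^*\Delta^{-1}f_2$ and
$\psi_1=\Delta^{-1}(f_3+2\alpha_1\con B^0)$. This removes $f_2$ and $f_3$ and
changes $f_1$ and $f_4$ by terms bounded by $c\|f\|_Z$. So we may assume
$f_2=f_3=0$. Write
\[
\alpha=\eta+n,\qquad\eta=\pi\alpha,\quad n=\pi_c\alpha,\qquad
\psi=J\alpha+\gamma .
\]
The second line of \eqref{e:lin} says $\mu=\eps^{-2}dn$, so that
$d^*\mu=\eps^{-2}\Delta n$. We take the three Hodge components of the first
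line and apply the injective operator $\eps^{-2}d$ to the third line. This
gives the equivalent system
\begin{align*}
\pi\Lambda\eta&=\pi f_1+e_1,\\
(\pi_cL+\eps^{-2}\Delta)n&=\pi_c(f_1-\Lambda\eta)+e_2,\\
d\chi&=\pi_e(\Lambda\eta+\Lambda n-f_1)+e_3,\\
(\pi_eL+\eps^{-2}\Delta)d\gamma&=d\big(f_4+\nabla_t\chi-LJ(\eta+n)\big)+e_4,
\end{align*}
where
\begin{align*}
e_1&=-\pi\big(\Lambda n+2[B^0,\gamma]\big),&
e_2&=-\pi_c\big((\Lambda-L)n+2[B^0,\gamma]\big),\\
e_3&=2\pi_e[B^0,\gamma],&e_4&=\pi_e[L,d]\gamma .
\end{align*}
If the $e_i$ are regarded as given, Lemmas \ref{l:slow} and \ref{l:fast}
determine $\eta$, $n$, $\chi$, $\gamma$ in this order, with
\begin{equation}\label{e:tri}
\|\eta\|_{\cW^3}+\|n\|_{1,\eps}+\|d\chi\|_{\cH^1}+\|d\gamma\|_{0,\eps}
\le c\big(\|f\|_Z+\|e\|_*\big),
\end{equation}
where $\|e\|_*:=\|(e_1,e_2,e_3)\|_{\cH^1}+\|e_4\|_{\cH^0}$. On the other hand
$\pi Ln=[\pi,L]n$, and therefore
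\[
\|e\|_*\le c\big(\|n\|_{\cH^2}+\|d\gamma\|_{\cH^1}\big)
\le c\eps\big(\|n\|_{1,\eps}+\|d\gamma\|_{0,\eps}\big).
\]
For small $\eps$ a Neumann series solves the full system uniquely. The left
hand side of \eqref{e:tri} controls $\|\xi\|_X$.

\smallskip\noindent{\bf Step 2.} \emph{Passage to the uniformly local spaces.}

Let $w(s)=1/\cosh(\rho(s-\sigma))$, so that $|w'|\le\rho w$. If
$\xi\in X_\uloc$ solves \eqref{e:lin} with data $f$, then $w\xi\in X$ solves
it with data $wf+(w'\alpha,0,0,w'\psi)$. By Step 1,
$\|w\xi\|_X\le c\|wf\|_Z+c\rho\|w\xi\|_X$. We fix $\rho$ small, absorb the
last term and take the supremum over $\sigma$. This gives the estimate, and
with it uniqueness. For existence, cut off $f$ outside $[-T,T]$, solve by Step
1, and take a weak limit on bounded intervals as $T\to\infty$.
\end{proof}

\section{Quadratic estimates}\label{s:quad}

\begin{lemma}\label{l:quad}
There is a $\delta_1>0$ such that, for $\|\xi\|_\uloc,\|\xi'\|_\uloc\le\delta_1$,
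\begin{equation}\label{e:lip}
\|N(\xi)-N(\xi')\|_\uloc\le
c\big(\|\xi\|_\uloc+\|\xi'\|_\uloc\big)\|\xi-\xi'\|_\uloc .
\end{equation}
If only $\xi\in X_\uloc$, $|\xi|\le\delta_1$ and
$\sup_s\|\alpha\|_{H^2}\le\kappa$, then
\begin{equation}\label{e:tame}
\|N(\xi)\|_\uloc\le c_\kappa|\xi|\,\|\xi\|_\uloc .
\end{equation}
\end{lemma}

\begin{proof}
We work on a unit interval and put $|a|_1=\sup_s\|a\|_{W^{1,4}(Y)}$ and
$|\beta|_0=\sup_s\|\beta\|_{L^4(Y)}$. The Leibniz rule and the embeddings
$H^1\subset L^4(Y)$ and $W^{1,4}(Y)\subset L^\infty(Y)$ give, for pointwise
products,
\begin{align*}
\|a\zeta\|_{\cH^1}&\le c|a|_1\|\zeta\|_{\cH^1},\\
\|\beta\beta'\|_{\cH^1}&\le
c\big(|\beta|_0\|\beta'\|_{\cW^2}+|\beta'|_0\|\beta\|_{\cW^2}\big),\\
\|aa'\|_{\cW^3}&\le c\big(|a|_1\|a'\|_{\cW^3}+|a'|_1\|a\|_{\cW^3}\big),\\
\|a\beta\|_{\cW^2}&\le
c\big(|a|_1\|\beta\|_{\cW^2}+|\beta|_0\|a\|_{\cW^3}\big),\\
\|\zeta\beta\|_{\cH^0}&\le c|\beta|_0\|\zeta\|_{\cH^1}.
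\end{align*}
We take $a=a'=\alpha$. We take $\beta,\beta'$ among $\psi$, $d\psi$,
$\nabla_t\alpha$, $[\alpha,\psi]$, and $\zeta$ among $\chi$, $\mu$,
$\nabla_t\psi$, $d\chi$, $d\nabla_t\psi$. Since $H^{3/4}\subset L^4(Y)$, the
norms $|a|_1$ and $|\beta|_0$ are at most $c|\xi|$, and the other norms on the
right are at most $c\|\xi\|_\uloc$; for $[\alpha,\psi]$ use the fourth line.
The first two lines now estimate $N_1-G_2$, and the last three estimate $N_2$,
$N_3$ and $dN_4$. This proves \eqref{e:tame}, and by multilinearity
\eqref{e:lip}, except for the term $G_2$.

The space $H^{7/4}$ embeds in $C(S^1,H^1(\Sigma))$. So for small $\delta_1$
all the segments involved lie in $\mathcal U$, and (P2) gives
\[
\|G_2(\alpha)-G_2(\alpha')\|_{H^2}\le
c_\kappa\big(\|\alpha\|_{H^2}+\|\alpha'\|_{H^2}\big)\|\alpha-\alpha'\|_{H^2}.
\]
This suffices for \eqref{e:lip}. For \eqref{e:tame} take $\alpha'=0$ and use
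$\|\alpha\|_{H^2}^2\le c\|\alpha\|_{H^1}\|\alpha\|_{H^3}$.
\end{proof}

\section{The maps $\mathcal T^{\varepsilon,b}$ and
$\mathcal R^{\varepsilon,b}$}\label{s:maps}

\begin{theorem}[Existence and uniqueness]\label{t:ift}
For small $\eps>0$ the system \eqref{e:flow} has a solution of the form
\eqref{e:ansatz} with $\xi=\xi^\eps$ and $\|\xi^\eps\|_\uloc\le c\eps^2$. For
every $\kappa$ there is a $\delta>0$, independent of $\eps$, such that every
solution $\xi\in X_\uloc$ with $\sup_s\|\alpha\|_{H^2}\le\kappa$ and
$|\xi|\le\delta$ equals $\xi^\eps$.
\end{theorem}

\begin{proof}
By Theorem \ref{t:lin} the system is equivalent to
$\xi=\Gamma^\eps(\eps^2f^0+N(\xi))$. By \eqref{e:lip} the right hand side is a
contraction of a small ball in $X_\uloc$ which does not depend on $\eps$. Its
fixed point $\xi^\eps$ has norm $O(\eps^2)$. For a solution as in the second
assertion, \eqref{e:tame} gives
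$\|\xi\|_\uloc\le c\eps^2+c_\kappa\delta\|\xi\|_\uloc$. If
$c_\kappa\delta\le\frac12$, then $\xi$ lies in the ball.
\end{proof}

\begin{lemma}\label{l:reg}
For fixed small $\eps$, $\xi^\eps$ is smooth and all its derivatives are
bounded.
\end{lemma}

\begin{proof}
In this proof all spaces are uniformly local in $s$. Let $H^m_+$ consist of
the $0$-forms $\gamma$ with $\gamma,d\gamma\in H^m$. From
$H^1\subset L^\infty(S^1,L^4(\Sigma))$ and the Sobolev embeddings on $\Sigma$
we get
\begin{equation}\label{e:plus}
\|\gamma\beta\|\le c\|\gamma\|_{H^1_+}\|\beta\|,\qquad
\|\gamma\beta\|\le c\|\gamma\|_{H^0_+}\|\beta\|_{H^1}.
\end{equation}
By the Leibniz rule, $H^m_+\cdot H^m\subset H^m$ for $m\ge1$, and for $j\ge2$
\[
\|\gamma\beta\|_{H^j}\le c\big(\|\gamma\|_{H^{j-1}_+}\|\beta\|_{H^j}
+\|\gamma\|_{H^j_+}\|\beta\|_{H^{j-1}}\big).
\]
Suppose that $\alpha\in\cW^{j+1}$ and $\psi,d\psi\in\cW^j$, as is true for
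$j=2$. We eliminate $\mu$ by the second line of \eqref{e:lin}. By the last
inequality, (P2) and the algebra property of $H^j$, the first line becomes
\begin{equation}\label{e:boot}
(L+\eps^{-2}\Delta)\alpha=d_A\chi+p,\qquad p\in\cH^j .
\end{equation}
Its divergence is $d^*d_A\chi=[d^*,L]\alpha-d^*p$, which has the form $d^*e$
with $e\in\cH^j$. The operator $d^*d_A$ is invertible on each copy of $\Sigma$
by Lemma \ref{l:surf}(iv). We differentiate this equation $m=2,\dots,j$ times
along $Y$, using difference quotients. The new terms
$\nabla^a\alpha\cdot\nabla^{b}\chi$ with $a\ge1$ and $a+b\le m$ lie in $\cH^0$
by \eqref{e:plus} and induction on $m$. Hence $\chi,d\chi\in\cH^j$, and
\eqref{e:boot} gives $\alpha\in\cW^{j+2}$. The third line of \eqref{e:lin} now
shows that $(L+\eps^{-2}\Delta)\psi$ and its image under $d$ lie in
$\cH^{j-1}$. So $\psi,d\psi\in\cW^{j+1}$.

By induction $\alpha$ and $\psi$, and then $\chi$ and $\mu$, are bounded in
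every $H^m$. The derivatives in $s$ are read off successively from the same
three equations.
\end{proof}

Let $u=x$ be constant. By uniqueness $\xi^\eps$ does not depend on $s$. The
energy is then constant along the solution, so $S=0$ and $C=0$. Thus
$A+\Psi\,dt$ is a critical point, and $\Phi=0$ because $d_A\Phi=0$. Its energy
is $E^H(x)+O(\eps^2)$, which is less than $b$ since $b$ is a regular value.

Let $u$ be a flow line from $x_-$ to $x_+$. By Lemma \ref{l:reg}, every
sequence of translates of the solution with $s\to\pm\infty$ has a subsequence
converging in $C^\infty_{\mathrm{loc}}$. The limit is a solution at distance
$O(\eps^2)$ in $X_\uloc$ from a constant lift of $x_\pm$. This lift differs
from the chosen one by a fixed gauge transformation. By uniqueness the limit
is the critical point just constructed from $x_\pm$. So the following makes
sense.

\begin{definition}
$\Teps(x)$ is the class of the critical connection obtained from the constant
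flow line $x$, and $\Reps(u)\in\widehat\cM^\eps(\Teps(x_-),\Teps(x_+))$ is the
class of the solution obtained from a flow line $u$ of index difference one.
\end{definition}

\begin{lemma}\label{l:index}
For small $\eps$, $\Teps(x)$ is nondegenerate modulo gauge and has the Morse
index of $x$.
\end{lemma}

\begin{proof}
The infinitesimal gauge transformations lie in the kernel of the Hessian $q$.
The slice $d^*\alpha=0$ is a complement to them, because $d^*d_A$ is
invertible. On this slice we write $\alpha=\eta+n$ and $\psi=J\alpha+\gamma$
as before, and use the norm
\[
\nu^2:=\|\eta\|_{H^1}^2+\|\nabla_tn\|^2+\eps^{-2}\|dn\|^2+\|d\gamma\|^2 .
\]
It controls $\|\alpha\|_{H^1}$, $\|d\psi\|$ and $\eps^{-1}\|n\|$. The
differences $A-A^0$, $\Psi-\Psi^0$ and $B-B^0$ are $O(\eps^2)$ in $L^\infty$,
and $\omega-\omega^0$ is $O(\eps^2)$ in $L^2$. The operator $dG(A)-dG(A^0)$ is
bounded on $L^2$ and is $O(\eps^2)$ on $H^2$; by interpolation it is $O(\eps)$
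on $H^1$. So replacing the coefficients in \eqref{e:hess} by those of $\Xi^0$
changes $q$ by $O(\eps)\nu^2$. We then use \eqref{e:cross} and complete the
square in $\psi$:
\[
q=\eps^{-2}\|dn\|^2+\langle\Lambda\alpha,\alpha\rangle+\|d\gamma\|^2
+O(\eps)\nu^2 .
\]
Since $\|(1-\pi)\Lambda\eta\|\le c\|\eta\|_{H^1}$ and $\|n\|\le c\eps\nu$,
\[
q=\langle\pi\Lambda\eta,\eta\rangle
+\big(\|\nabla_tn\|^2+\eps^{-2}\|dn\|^2+\|d\gamma\|^2\big)+O(\eps)\nu^2 .
\]
By Lemma \ref{l:slow} the first term is the Hessian of $E^H$ at $x$, which is
nondegenerate. The second term is the rest of $\nu^2$. A sufficiently small
perturbation of this direct sum is nondegenerate and has the same index.
\end{proof}

\section{A priori estimates for the Yang-Mills flow}\label{s:apriori}

In this section all derivatives refer to the solution itself. We put
$\|\beta\|_1^2:=\|\beta\|^2+\|\nabla_t\beta\|^2+\|\nabla_A\beta\|^2$, where
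$\nabla_A$ is the covariant derivative along $\Sigma$.

\begin{theorem}\label{t:apriori}
For small $\eps>0$, every smooth solution of \eqref{e:flow} on $Y\times\R$
with $\YM\le b$ satisfies, for all $s$,
\[
\|S\|+\eps\|C\|+\|d_A^*\omega\|+\|B\|_1\le c,\qquad
\sup_t\|F_A\|_{L^2(\Sigma)}\le c\eps .
\]
\end{theorem}

\begin{proof}
Put $y(s):=\|S\|^2+\eps^2\|C\|^2=-\frac d{ds}\YM$. By (P1),
\begin{equation}\label{e:energy}
\|B\|\le c,\qquad\|F_A\|\le c\eps,\qquad\int_\R y\,ds\le c_1 .
\end{equation}

\noindent{\bf Step 1.} \emph{For every $0$-form $\gamma$ and all $1$-forms
$\beta,\beta'$,}
\begin{gather}
\|\beta\|_1\le c\big(\|\beta\|+\|\nabla_t\beta\|+\|d_A\beta\|
+\|d_A^*\beta\|\big),\label{e:weitz}\\
\int_Y|\gamma|\,|\beta|\,|\beta'|\le
c\|d_A\gamma\|\,\|\beta\|\,\|\beta'\|^{1/6}\|\beta'\|_1^{5/6}.\label{e:cubic}
\end{gather}

In the Weitzenb\"ock formula on $\Sigma$, integrated over $t$, the term
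containing $F_A$ is at most $c\|F_A\|\|\beta\|^2_{L^4(Y)}$. By Kato's
inequality this is at most $c\eps\|\beta\|_1^2$, and \eqref{e:weitz} follows.

Within distance $\eps$ of any $t$ there is a $t'$ with
$\|F_{A(t')}\|^2_{L^2(\Sigma)}\le c\eps$, and
\begin{equation}\label{e:holder}
\dist([A(t)],[A(t')])\le\|B\|\,|t-t'|^{1/2}.
\end{equation}
By Lemma \ref{l:surf}(i), $[A(t)]$ is therefore close to $\cM$ for every $t$,
and Lemma \ref{l:surf}(ii) bounds $\gamma$ in $L^2(S^1,L^6(\Sigma))$ by
$c\|d_A\gamma\|$. The embeddings
$H^{5/6}(Y)\subset L^\infty(S^1,H^{1/3}(\Sigma))\subset
L^\infty(S^1,L^3(\Sigma))$, applied to the function $|\beta'|$, give
\[
\sup_t\|\beta'\|_{L^3(\Sigma)}\le c\|\beta'\|^{1/6}\|\beta'\|_1^{5/6}.
\]
Now \eqref{e:cubic} is H\"older's inequality.

\smallskip\noindent{\bf Step 2.} \emph{The quantity}
\[
Q^2:=\|d_A^*\omega\|^2+\|\nabla_tB\|^2
+\eps^{-2}\big(\|d_AB\|^2+\|d_A^*B\|^2\big)
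\]
\emph{satisfies $Q^2\le c(1+y)$. Moreover $\|B\|_1\le c(1+Q)$ and
$\sup_t\|F_A\|^2_{L^2(\Sigma)}\le c\eps^2(1+Q)$.}

The bound for $\|B\|_1$ is \eqref{e:weitz}. By \eqref{e:comm} we have
$d_A\nabla_tB=\nabla_t^2F_A-[B\wedge B]$, and hence
\begin{equation}\label{e:bochner}
\|d_A^*\omega-\nabla_tB\|^2=\|d_A^*\omega\|^2+\|\nabla_tB\|^2
+2\eps^{-2}\|d_AB\|^2+2\langle\omega,[B\wedge B]\rangle .
\end{equation}
The left hand side equals $\|G-S\|^2$, and
$\eps^{-2}\|d_A^*B\|^2=\eps^2\|C\|^2$. With \eqref{e:cubic} for
$\gamma=*\omega$ we obtain
\[
Q^2\le c(1+y)+cQ(1+Q)^{5/6},
\]
so that $Q^2\le c(1+y)$. Finally,
$\sup_t\|F_A\|^2_{L^2(\Sigma)}\le\|F_A\|^2+2\|F_A\|\|d_AB\|$, because
$\nabla_tF_A=d_AB$.

\smallskip\noindent{\bf Step 3.} \emph{The function $y$ is bounded.}

Suppose that $A(s)\in\mathcal U$. In the gauge $\Phi=0$ the solution is a
gradient flow line with velocity $(S,C)$, so $y'=-2q(S,C)$. By \eqref{e:hess},
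\eqref{e:cross} and \eqref{e:div},
\begin{align*}
q(S,C)={}&\eps^{-2}\big(\|d_AS\|^2+2\|d_A^*S\|^2\big)+\|\nabla_tS\|^2
+\|d_AC\|^2\\
&+\langle\omega,[S\wedge S]\rangle-4\langle B,[S,C]\rangle
-\langle dG(A)S,S\rangle .
\end{align*}
By \eqref{e:cubic} and (P2), the second line is bounded in absolute value by
\[
c(1+Q)\|S\|\big(\|S\|_1+\|d_AC\|\big).
\]
Using \eqref{e:weitz} and Young's inequality we get
$q(S,C)\ge-c(1+Q^2)\|S\|^2$. By Step 2 this gives
\[
\frac d{ds}\log(1+y)\le c_2\,y .
\]
Put $y_*:=2e^{c_1c_2}$. By Step 2 we can take $\eps$ so small that $y\le y_*$
implies $A(s)\in\mathcal U$. By \eqref{e:energy} there are arbitrarily
negative $s_0$ with $y(s_0)\le1$. As long as $y\le y_*$ after such a time,
integration gives $1+y\le y_*$. Hence $y$ never reaches $y_*$. Together with
Step 2 this proves the theorem.
\end{proof}

\section{Relative Coulomb gauge and compactness}\label{s:gauge}

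In this section a \emph{solution} is a smooth solution of \eqref{e:flow} on
$Y\times\R$ with $\YM\le b$.

\begin{lemma}\label{l:gauge}
There is a $\delta_2>0$ with the following property. Let $I$ be an interval,
let $A^0:I\times S^1\to\mathcal A_0(P)$ be smooth and bounded with all
derivatives, and write $d=d_{A^0}$. If $\eps$ is small and a solution
satisfies $\dist([A],[A^0])\le\delta_2$ on $I\times S^1$, then after a smooth
gauge transformation $\alpha=A-A^0$ is small in $H^1(\Sigma)$, $d^*\alpha=0$,
and for all $s\in I$
\begin{gather}
\|\alpha\|_{H^2}+\|\Psi\|_{H^1}+\|d\Psi\|_{H^1}+\|\partial_s\alpha\|
+\|d\Phi\|+\|d^*\omega\|\le\kappa,\label{e:bounds}\\
\|d(\Psi-\Psi_A)\|\le\kappa\eps,\qquad
\Psi_A:=(d_A^*d_A)^{-1}d_A^*\partial_tA .\label{e:psi}
\end{gather}
The constant $\kappa$ depends on $A^0$ but not on $\eps$ or on the solution.
\end{lemma}

\begin{proof}
By Theorem \ref{t:apriori}, Lemma \ref{l:surf}(iii) applies at every $(s,t)$
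and provides the gauge. Since $\alpha$ is small in $H^1(\Sigma)$, the
connections $A$ and $A^0$ define equivalent $H^1(\Sigma)$-norms. So by Theorem
\ref{t:apriori}, $\omega$ and $B$ are bounded in $L^2(S^1,H^1(\Sigma))$, and
$B$ is bounded in $L^\infty(S^1,L^2(\Sigma))$. The equations $d^*\alpha=0$ and
$d\alpha=\eps^2\omega-\frac12[\alpha\wedge\alpha]$ bound $\alpha$ in
$L^2(S^1,H^2(\Sigma))$. Next we apply Lemma \ref{l:surf}(iv) to
\begin{align*}
\partial_t\alpha-d_A\Psi&=B-\partial_tA^0,\\
\partial_t^2\alpha-d_A\partial_t\Psi&=\partial_tB+[\Psi,B]-\partial_t^2A^0
+[B+\partial_tA,\Psi],\\
\partial_s\alpha-d_A\Phi&=S-\partial_sA^0 .
\end{align*}
Differentiating $d^*\alpha=0$ shows that $d^*\partial_t\alpha$,
$d^*\partial_s\alpha$ and $d^*\partial_t^2\alpha$ are linear in $\alpha$ and,
in the last case, $\partial_t\alpha$, with smooth coefficients and no further
derivatives. The first identity with $j=0$ bounds $\Psi$ in
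$L^\infty(S^1,H^1(\Sigma))$. With $j=1$ it bounds $\partial_t\alpha$ in
$L^2(S^1,H^1(\Sigma))$ and $\Psi$ in $L^2(S^1,H^2(\Sigma))$. The right hand
side of the second identity is then bounded in $L^2(Y)$, and the last two
identities with $j=0$ complete the proof of \eqref{e:bounds}. Finally,
$d_A^*d_A(\Psi_A-\Psi)=d_A^*B=\eps^2C$ and $\eps\|C\|\le c$, which gives
\eqref{e:psi}.
\end{proof}

Among the connections occurring in this lemma, $d\Psi_A\in L^2(Y)$ is a
Lipschitz function of $A\in H^{7/4}$. This follows from Lemma
\ref{l:surf}(iv) and the embedding $H^{7/4}\subset C(S^1,H^1(\Sigma))$.

\begin{lemma}\label{l:compact}
Let $\Xi^\nu$ be solutions with $\eps_\nu\to0$. For a subsequence, $[A^\nu]$
converges locally uniformly on $\R\times S^1$ to a smooth solution $u$ of
\eqref{e:heat}, and $\mathcal{YM}^{\eps_\nu,H}(\Xi^\nu(s))\to E^H(u(s))$ for
every $s$.
\end{lemma}

\begin{proof}
The bound for $\|S\|$ gives
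$\int_0^1\dist([A^\nu(s,t)],[A^\nu(s',t)])\,dt\le c|s-s'|$. Together with
\eqref{e:holder}, this shows that the maps $[A^\nu]$ are equicontinuous. Their
curvatures tend to zero uniformly in $L^2(\Sigma)$. By Lemma \ref{l:surf}(i)
and the Arzel\`a-Ascoli theorem, a subsequence converges locally uniformly to
a continuous map $u:\R\times S^1\to\cM$.

Let $I$ be a compact interval. Choose a smooth map $I\times S^1\to\cM$ within
distance $\delta_2/2$ of $u$, lift it to $A^0$, and apply Lemma \ref{l:gauge}.
By \eqref{e:bounds}, a subsequence of $A^\nu$ converges to some $A$ in
$C(I,H^{7/4})$, while $\Phi^\nu$ and $\omega^\nu$ converge weakly in
$L^2(I\times S^1,H^1(\Sigma))$. By \eqref{e:psi}, $\Psi^\nu\to\Psi_A$ and
$d\Psi^\nu\to d\Psi_A$ in $C(I,L^2(Y))$. Hence $B^\nu$ converges in
$C(I,L^2(Y))$, and so does $G(A^\nu)$ by (P2). In each product in
\eqref{e:flow} at least one factor converges strongly, so the limit solves the
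system with $\eps=0$. The energies converge, because also
$\eps_\nu^{-2}\|F_{A^\nu}\|^2=\eps_\nu^2\|\omega^\nu\|^2\to0$.

The flat connections in the slice form a chart of $\cM$. So $u$ is bounded in
$H^2(S^1)$, $\partial_su$ is bounded in $L^2(S^1)$, and \eqref{e:heat} holds
almost everywhere. In particular $\partial_tu$ is bounded, and so is
$(\partial_s-\partial_t^2)u$ in local coordinates. The $L^p$-estimate for the
heat operator and (W1) show that $u$ is smooth.
\end{proof}

\section{Surjectivity}\label{s:surj}

\begin{theorem}\label{t:surj}
For small $\eps$ the map $\Teps$ is onto. If $\ind x_--\ind x_+\le1$, then
every element of $\widehat\cM^\eps(\Teps(x_-),\Teps(x_+))$ has the form
$\Reps(u)$ with $u\in\widehat\cM^0(x_-,x_+)$.
\end{theorem}

\begin{proof}
Otherwise there are counterexamples $\Xi^\nu$ with $\eps_\nu\to0$. We may
assume that they are all critical points, regarded as constant solutions, or
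all flow lines belonging to one pair $x_\pm$. We pass to subsequences freely.

\smallskip\noindent{\bf Step 1.} \emph{After time shifts, $[A^\nu]$ converges
uniformly on $\R\times S^1$ to one of the flow lines $u$ fixed in Section
\ref{s:norms}. For flow lines, $u$ runs from $x_-$ to $x_+$.}

For critical points this is Lemma \ref{l:compact}. For flow lines we use the
standard breaking argument. Around the points of $\mathrm{Crit}^b_{E^H}$
choose open balls for the metric $\sup_t\dist$ whose closures are disjoint.
Let $I_\nu$ be the set of times $s$ at which $[A^\nu(s,\cdot)]$ lies in none
of them. If $s_\nu\in I_\nu$, any limit of the translates by $s_\nu$ is not
critical at time $0$, so its energy drops on $[-1,1]$. By Lemma
\ref{l:compact} there is thus an $\hbar>0$ such that, for large $\nu$, the
energy of $\Xi^\nu$ drops by at least $\hbar$ on $[s-1,s+1]$ for every
$s\in I_\nu$. The total drop is bounded. Hence there are times
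$\sigma^1_\nu<\dots<\sigma^m_\nu$ in $I_\nu$, with $m\ge0$ fixed and with gaps
tending to infinity, such that $I_\nu$ lies within a bounded distance of them.

The translates by $\sigma^i_\nu$ converge to nonconstant heat flow lines
$u^i$. On each of the $m+1$ complementary intervals $[A^\nu]$ stays in a
single ball. By (W2), $u^1,\dots,u^m$ therefore form a chain from $x_-$ to
$x_+$. Each of them lowers the index, so $m\le1$. If $m=1$, the index
difference is one; we shift so that $[A^\nu]$ converges locally to the chosen
representative $u$ of $u^1$. If $m=0$, then $x_-=x_+$ and we let $u$ be the
constant flow line.

In both cases, any limit of translates by $s_\nu\to\pm\infty$ stays in the
closed ball around $x_\pm$ for all time. By (W2) it runs from $x_\pm$ to
$x_\pm$, and so it is constant. The same holds for all translates when $m=0$.
Hence the convergence is uniform.

\smallskip\noindent{\bf Step 2.} \emph{After further small shifts and gauge
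transformations, $\Xi^\nu$ has the form \eqref{e:ansatz} relative to the lift
$\Xi^0$ of $u$.}

Lemma \ref{l:gauge} with $I=\R$ gives $d^*\alpha^\nu=0$. It remains to arrange
$\ell(\alpha^\nu)=0$ when $u$ is not constant. For small $|\sigma|$ put
$A^\nu(\sigma,\cdot)$ into Coulomb gauge relative to $A^0(0,\cdot)$, and let
$\lambda_\nu(\sigma)$ be the product of the difference with $S^0(0)$. By Lemma
\ref{l:surf}(iii) the functions $\lambda_\nu$ are continuous and converge
pointwise to the function $\lambda$ formed in the same way from
$A^0(\sigma,\cdot)$. We have $\lambda(0)=0$ and
$\lambda'(0)=\|S^0(0)\|^2>0$. So $\lambda_\nu$ has a zero $\sigma_\nu\to0$. We
shift by $\sigma_\nu$, which preserves the uniform convergence, and apply
Lemma \ref{l:gauge} again.

\smallskip\noindent{\bf Step 3.} \emph{For large $\nu$ we have
$\xi^\nu=\xi^{\eps_\nu}$.}

For each $\nu$, both $\Xi^\nu$ and $\Xi^0$ converge smoothly at the two ends
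modulo gauge. So $\xi^\nu\in X_\uloc$ by Lemma \ref{l:surf}(iii); no bound on
its norm is needed. By Step 1 and Lemma \ref{l:surf}(iii),
$\sup_s\|\alpha^\nu\|\to0$. By \eqref{e:bounds},
$\sup_s\|\alpha^\nu\|_{H^2}\le\kappa$. Interpolation gives
$\sup_s\|\alpha^\nu\|_{H^{7/4}}\to0$. Since $\Psi^0=\Psi_{A^0}$, it follows
from \eqref{e:psi} that $\psi^\nu$ and $d\psi^\nu$ tend to zero in $L^2(Y)$,
uniformly in $s$. By \eqref{e:bounds} they do so in $H^{3/4}$ as well. Thus
$|\xi^\nu|\to0$, and Theorem \ref{t:ift} applies.

\smallskip
So $\Xi^\nu$ is the solution constructed from $u$. If $u$ is constant, this is
a critical point in the image of $\mathcal T^{\eps_\nu,b}$, and otherwise it
is $\mathcal R^{\eps_\nu,b}(u)$. In neither case is $\Xi^\nu$ a
counterexample.
\end{proof}

\section{Proofs of the main theorems}\label{s:main}

\begin{proof}[Proof of Theorem \ref{t:crit}]
The distance estimate is contained in Theorem \ref{t:ift}. It implies that
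$\Teps$ is injective, since $\mathrm{Crit}^b_{E^H}$ is finite. The remaining
assertions are Theorem \ref{t:surj} and Lemma \ref{l:index}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:flow}]
By Theorems \ref{t:ift} and \ref{t:surj} only the injectivity of $\Reps$
remains. Let $u$ and $u'$ represent different elements of
$\widehat\cM^0(x_-,x_+)$. The function
$\sigma\mapsto\sup_{s,t}\dist(u(s+\sigma,t),u'(s,t))$ is continuous and
positive. It stays away from zero as $|\sigma|\to\infty$, because
$x_-\ne x_+$. So it has a positive lower bound, whereas
$\Reps(u)=\Reps(u')$ would make its infimum $O(\eps^2)$. There are only
finitely many pairs $u,u'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Theorem \ref{t:crit}, $\Teps$ extends to an isomorphism of the graded
vector spaces generated by the critical points. By Theorem \ref{t:flow}, the
Yang-Mills flow lines of index difference one are finite in number, and
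$\Teps$ intertwines the operators which count the flow lines on the two sides.
By (W4) the Yang-Mills differential therefore has square zero. So $\Teps$ is
an isomorphism of chain complexes, and it induces an isomorphism of their
homologies.
\end{proof}

\begin{remark}
The Yang-Mills flow lines which are counted are regular. Indeed, by
\eqref{e:lip} the derivative of $\xi\mapsto\xi-\Gamma^\eps N(\xi)$ at
$\xi^\eps$ is invertible. So a decaying solution of the linearized equations
is determined, modulo gauge, by the single number $\ell(\alpha)$. For a
Fredholm problem of index one this is transversality. Larger index differences
do not enter the definition of the complex, and we make no claim about them.
\end{remark}

\appendix

\section{Estimates on the surface}

In this appendix all norms are taken over $\Sigma$. Sobolev norms and the
operator $d$ are defined by a flat connection $A^0$. The constants do not
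depend on $A^0$, by gauge invariance and the compactness of $\cM$.

\begin{lemma}\label{l:surf}
\begin{enumerate}
\item[(i)] A set of gauge classes with bounded $\|F_A\|_{L^2}$ is precompact
for the metric $\dist$. If $\|F_{A_\nu}\|_{L^2}\to0$, then a subsequence
converges in $H^1$, modulo $\mathcal G_0(P)$, to a smooth flat connection.
\item[(ii)] If $\dist([A],\cM)$ is small, then
$\|\gamma\|_{L^6}\le c\|d_A\gamma\|_{L^2}$ for all $0$-forms $\gamma$.
\item[(iii)] For every small $r>0$ there is a $\delta>0$ such that, if
$\|F_A\|_{L^2}+\dist([A],[A^0])\le\delta$, there is exactly one
$g\in\mathcal G_0(P)$ for which $\alpha=g^*A-A^0$ satisfies $d^*\alpha=0$ and
$\|\alpha\|_{H^1}\le r$. The element $g$ depends smoothly on the pair of
smooth connections $A,A^0$, and $\alpha\in L^2$ depends continuously on $[A]$
for the metric $\dist$. The flat connections in this slice form a chart of
$\cM$.
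\item[(iv)] If $\|A-A^0\|_{H^1}$ is small and $j\in\{0,1\}$, then the
operators $d^*d_A$ and $d_A^*d_A$ from $H^{j+1}$ to $H^{j-1}$ are uniformly
invertible on $0$-forms, and
\[
\|\beta\|_{H^j}+\|\gamma\|_{H^{j+1}}\le
c\big(\|\beta-d_A\gamma\|_{H^j}+\|d^*\beta\|_{H^{j-1}}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Assertions (i) and (iii) are Uhlenbeck's compactness theorem and the local
slice theorem (cf.\ \cite{Uh}, \cite[Chapters 7 and 8]{We},
\cite[Section 4.2]{DK}). Here one uses that $\mathcal G_0(P)$ has finite index
in the gauge group and acts freely on $\mathcal A_0(P)$ (cf.\ \cite{DS1}). In
Coulomb gauge relative to a flat connection,
\[
\|\alpha\|_{H^1}\le c\big(\|F_A\|_{L^2}+\|\alpha\|_{L^4}^2
+\|\alpha\|_{L^2}\big).
\]
This turns Uhlenbeck's weak convergence into the strong convergence in (i),
which in turn places $A$ in the domain of the slice theorem. The continuity in
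(iii) follows from uniqueness and the compactness of $H^1\subset L^2$.

For (ii) choose a gauge in which $\alpha=A-A^0$ is small in $L^2$ for some
flat $A^0$. Since $d$ is injective on $0$-forms and $W^{1,3/2}\subset L^6$,
\[
\|\gamma\|_{L^6}\le c\|d\gamma\|_{L^{3/2}}
\le c\|d_A\gamma\|_{L^2}+c\|\alpha\|_{L^2}\|\gamma\|_{L^6},
\]
and the last term can be absorbed.

For $A=A^0$, assertion (iv) follows from the invertibility of $\Delta$ and the
identity $\Delta\gamma=d^*\beta-d^*(\beta-d\gamma)$. The general case is a
small perturbation, because
$\|[\alpha,\gamma]\|_{H^j}\le c\|\alpha\|_{H^1}\|\gamma\|_{H^{j+1}}$ and
$\|\alpha\con\beta\|_{H^{j-1}}\le c\|\alpha\|_{H^1}\|\beta\|_{H^j}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M.~F. Atiyah and R.~Bott, \emph{The Yang-Mills equations over
Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983),
523--615.

\bibitem{DK} S.~K. Donaldson and P.~B. Kronheimer, \emph{The geometry of
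four-manifolds}, Oxford University Press, 1990.

\bibitem{DS1} S.~Dostoglou and D.~Salamon, \emph{Instanton homology and
symplectic fixed points}, Symplectic geometry, London Math. Soc. Lecture Note
Ser., vol. 192, Cambridge Univ. Press, 1993, pp.~57--93.

\bibitem{DS2} S.~Dostoglou and D.~Salamon, \emph{Self-dual instantons and
holomorphic curves}, Ann. of Math. (2) \textbf{139} (1994), 581--640.

\bibitem{FW} U.~Frauenfelder and J.~Weber, \emph{Lagrange multipliers and
adiabatic limits I}, arXiv:2210.11221.

\bibitem{Ho} Y.-J. Hong, \emph{Harmonic maps into the moduli spaces of flat
connections}, Ann. Global Anal. Geom. \textbf{17} (1999), 441--473.

\bibitem{J1} R.~Janner, \emph{Perturbed geodesics on the moduli space of flat
connections and Yang-Mills theory}, Math. Z. \textbf{273} (2013), 653--710.

\bibitem{J2} R.~Janner, \emph{Heat flow on the moduli space of flat
connections and Yang-Mills theory}, arXiv:1008.0257.

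\bibitem{Ka} T.~Kato, \emph{The Cauchy problem for quasi-linear symmetric
hyperbolic systems}, Arch. Rational Mech. Anal. \textbf{58} (1975), 181--205.

\bibitem{Kr} P.~B. Kronheimer, \emph{Four-manifold invariants from higher-rank
bundles}, J. Differential Geom. \textbf{70} (2005), 59--112.

\bibitem{Pa} K.~J. Palmer, \emph{Exponential dichotomies and transversal
homoclinic points}, J. Differential Equations \textbf{55} (1984), 225--256.

\bibitem{SW} D.~Salamon and J.~Weber, \emph{Floer homology and the heat flow},
Geom. Funct. Anal. \textbf{16} (2006), 1050--1138.

\bibitem{SX} S.~Schecter and G.~Xu, \emph{Morse theory for Lagrange
multipliers and adiabatic limits}, arXiv:1211.3028.

\bibitem{Te} R.~Temam, \emph{Une m\'ethode d'approximation de la solution des
\'equations de Navier-Stokes}, Bull. Soc. Math. France \textbf{96} (1968),
115--152.

\bibitem{Uh} K.~Uhlenbeck, \emph{Connections with $L^p$ bounds on curvature},
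Comm. Math. Phys. \textbf{83} (1982), 31--42.

\bibitem{W1} J.~Weber, \emph{Morse homology for the heat flow}, Math. Z.
\textbf{275} (2013), 1--54; preprint version arXiv:1003.4350.

\bibitem{W2} J.~Weber, \emph{Morse homology for the heat flow -- Linear
theory}, Math. Nachr. \textbf{286} (2013), 88--104.

\bibitem{We} K.~Wehrheim, \emph{Uhlenbeck compactness}, EMS Series of Lectures
in Mathematics, European Mathematical Society, 2004.

\end{thebibliography}

\end{document}
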